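# The area of series-parallel graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the worst-case area of a planar poly-line grid drawing, or of a planar visibility representation, of an $n$-vertex series-parallel graph is $n\exp\big((1+o(1))\sqrt{\ln n\,\ln\ln n}\big)$. For straight-line drawings we prove the first subquadratic upper bound, $O(n^{7/4+\varepsilon})$, and a lower bound of $\Omega(n^{1.065})$. Thus almost linear area is attainable with bends and unattainable without them.

## 1. Introduction

A graph is *series-parallel* if it is simple and has treewidth at most two. All drawings are planar, and the embedding may be chosen freely. In a *grid drawing*, vertices and bends have integer coordinates. Its width $W$ and height $H$ count the grid columns and rows it meets, and its area is $WH$.

In a *planar visibility representation*, vertices are disjoint axis-parallel grid boxes, and edges are non-crossing axis-parallel grid segments that avoid the other boxes. It is a *bar* representation if vertices are horizontal segments and edges are vertical.

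Every planar graph has a straight-line grid drawing of area $O(n^2)$ [9, 12]. For outerplanar graphs, $n^{1+o(1)}$ suffices [8]. For series-parallel graphs, which lie between these classes, the best known bounds were the following.

- Biedl [1] obtained area $O(n^{3/2})$ for visibility representations and poly-line drawings.
- Frati [7] proved the lower bound $\Omega(n2^{\sqrt{\log n}})$ for poly-line and straight-line drawings.
- No $o(n^2)$ bound was known for straight-line drawings. Closing this gap is Open Problem 3 in the survey [6].

Biedl, Liotta, Lynch and Montecchiani [2] showed that $n^{3/2}$ is the true order for embedding-preserving visibility representations of outer-1-plane graphs. We show that it is far from the truth for series-parallel graphs, and we improve all the bounds above. Put
$$\mathcal L(n)=\exp\sqrt{\ln n\,\ln\ln n}.$$

**Theorem 1.** The worst-case area of $n$-vertex series-parallel graphs is $n\,\mathcal L(n)^{1+o(1)}$, both for poly-line grid drawings and for planar visibility representations. The upper bound is attained by bar representations, and by drawings with two bends per edge.

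**Theorem 2.** Some $n$-vertex series-parallel graphs need area $\Omega(n^{163/153})$, and hence $\Omega(n^{1.065})$, in every straight-line grid drawing.

**Theorem 3.** For every fixed $\varepsilon>0$, every $n$-vertex series-parallel graph has a straight-line grid drawing of area $O(n^{7/4+\varepsilon})$.

Theorem 1 is sharp including the leading constant in the exponent. Theorems 2 and 3 place the straight-line exponent strictly between 1 and 2. We do not determine its value.

Besides standard facts on planarity and 2-trees, we use two published results.

- **(F)** [7] Every straight-line or poly-line grid drawing of $K_{2,n}$ has $\max(W,H)=\Omega(n)$.
- **(GY)** [10] Finitely many pairwise disjoint segments can be ordered so that, whenever a horizontal line meets two of them, the left one comes first.

## 2. Preliminaries

A *network* with *root* $st$ consists of the edge $st$ and a possibly empty set of *branches*. A branch consists of a new vertex $x$, its *tip*, and two networks with roots $sx$ and $tx$, its *sides*. The *size* of a network or branch is its number of vertices other than $s,t$. Networks are exactly the rooted 2-trees. Every series-parallel graph with at least two vertices is a spanning subgraph of one, so it suffices to draw networks.

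A *strip* starts with an edge $e_0$. For $i=1,\dots,q$, a new vertex is joined to both ends of $e_{i-1}$, and the two new edges are named $e_i$ and $f_i$. The $e_i$ are the *rungs*.

We write $X(v),Y(v)$ for coordinates. The *span* of an edge $uv$ is $|Y(u)-Y(v)|$. A *cell* is a nondegenerate triangle with a distinguished side, its *base*. The opposite corner is its *apex*. A network is drawn *in* a cell if its root is the base and all other vertices are interior. Drawings in interior-disjoint cells do not interfere with each other away from their bases.

We use the following nesting fact. Internally disjoint curves from $s$ to $t$ can be numbered $P_1,P_2,\dots$ so that $P_j$, apart from its ends, lies inside $P_i\cup P_l$ whenever $i<j<l$. If the tip of a branch lies inside a cycle that meets the branch only in $s,t$, then the whole branch does, since its vertices other than $s,t$ induce a connected graph.

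A planar visibility representation yields a poly-line grid drawing with two bends per edge and the same area up to a constant. Scale it by 4, enlarge each box by 1 on all sides, and reroute the edge ends inside each enlarged box to one interior grid point. For Theorem 1 it therefore suffices to prove the upper bound for bar representations and the lower bound for poly-line drawings. Both lead to the same recurrence.

**Lemma 4.** Suppose $\lambda_i\to\infty$, $\ \lambda_{i+1}-\lambda_i\sim\ln\lambda_i$, and $\ln n_{i+1}-\ln n_i\sim\lambda_i$. Then $\lambda_{i+1}\sim\lambda_i\sim\ln\mathcal L(n_i)$.

*Proof.* The increments of $\lambda_i/\ln\lambda_i$ tend to 1, so $\lambda_i\sim i\ln i$. Summing gives $\ln n_i\sim\frac12i^2\ln i$. Hence $\ln\ln n_i\sim2\ln i$ and $\ln n_i\ln\ln n_i\sim\lambda_i^2$. ∎

## 3. Theorem 1: the upper bound

Call a straight-line drawing *layered* if all $Y$-coordinates are integers and no edge is horizontal. The $X$-coordinates may be real. Let $S(n)$ be the least $D\ge1$ such that every network of size at most $n$ has a layered drawing in every cell whose base has its ends on grid rows and span at least $D$. Clearly $S(1)=2$.

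Every edge of a straight-line drawing is the base of a thin empty cell. Hence any number of branches of size at most $m$ can be attached, one at a time, to an edge of span at least $S(m)$.

The next construction is related to Biedl's [1] and to its version with real heights in [11]. The new point is that only the large branches receive rows of their own.

**Lemma 5.** If $m$ divides $n$, then $S(2n)\le S(n)+4S(m)+n/m$.

*Proof.* Put $D=S(m)$ and $J=n/m$. Take a network of size at most $2n$ whose root $e_0$ has its ends on rows $0$ and $\Lambda\ge S(n)+4D+J$. Assume the given cell is to the right of $e_0$.

While $e_{i-1}$ has a branch, take its largest branch. Let $e_i$ be the root of the larger side and $f_i$ the root of the other side. This defines a strip. Every other branch of a rung has size at most $n$, and so does the network on each $f_i$.

*Drawing the strip.* Each rung will have a lower end on row $0$, $D$ or $2D$, and an upper end on row $\Lambda$, $\Lambda-D$ or $\Lambda-2D$. Suppose $e_{i-1}=uz$, $e_i=xz$, and $u$ is the lower end. Put $x$ on a row in $\{D,2D\}$ different from that of $u$. The case where $u$ is the upper end is symmetric.

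We maintain that no horizontal ray going right from the current rung meets the drawing again. Since no edge is horizontal, the same holds for rays of sufficiently small slope. So if $x$ is far enough to the right, the triangle $uzx$ meets the earlier drawing only in $uz$, and the invariant holds for $xz$. At the end, compress the drawing horizontally towards the line of $e_0$ until it lies in the given cell.

Every rung has span at least $S(n)$, and every $f_i$ has span at least $D$.

*Large branches on $f_i$.* At most $J$ branches of $f_i$ have size greater than $m$. Suppose $f_i$ joins two lower vertices, and let $z$ be the third corner of its triangle. Put the tips of these branches on the segment from $z$ to the midpoint of $f_i$, on distinct rows among $\Lambda-2D-1,\dots,\Lambda-2D-J$. They form nested triangles with $f_i$, and the new edges have span at least $\Lambda-4D-J\ge S(n)$. The upper case is symmetric.

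It remains to attach branches of size at most $m$ to edges of span at least $S(m)$, and branches of size at most $n$ to edges of span at least $S(n)$. This is possible by the remark above. ∎

Applying the lemma $r$ times gives
$$S(2^rm)\le(4r+1)S(m)+2^r.$$
Set $n_0=1$, $D_0=2$, $r_i=\lfloor\log_2D_i\rfloor$, $n_{i+1}=2^{r_i}n_i$ and $D_{i+1}=(4r_i+2)D_i$. Then $S(n_i)\le D_i$. Lemma 4 with $\lambda_i=\ln D_i$, and monotonicity of $S$, give $S(n)\le\mathcal L(n)^{1+o(1)}$.

Finally we turn a layered drawing into a bar representation on the same rows. Between any two consecutive vertices of a row, insert a short vertical separator that crosses the row and avoids the drawing. Order the separators and the open edges by (GY). This applies to open segments, since a cycle in the left-of relation would survive a slight shortening.

Draw each edge vertically in the column given by its rank. Draw each vertex as the bar spanning the columns of its edges. An edge or separator that crosses the row of $v$ to the left of $v$ precedes all edges at $v$, and symmetrically on the right. So the bars are disjoint and no edge meets a non-incident bar. The width is $O(n)$, which proves the upper bound.

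## 4. Theorem 1: the lower bound

The *range* of a drawing is $\max Y-\min Y$. Let $F^m_0$ be a single edge, and let $F^m_d$ be the network with $m$ branches whose sides are all copies of $F^m_{d-1}$.

Call a drawing with polygonal edges *$D$-confined*, for $D>0$, if every edge has span at least $D$ and, apart from its ends, lies strictly between the heights of its ends. The next lemma is a topological counterpart of the edge-length argument of Blažej, Fiala and Liotta [4], which uses essentially the same graphs.

**Lemma 6.** Every $D$-confined drawing of $F^5_{3L}$ has range at least $(L+1)D$.

*Proof.* The case $L=0$ is clear. Let $L\ge1$, and suppose the drawing has heights in $[0,\Lambda]$ with $\Lambda<(L+1)D$.

Consider the branches in the first three generations. Each tip forms a triangle with the edge to which it is attached. Call this triangle *full* if it encloses another branch of that edge. By nesting, at least three of the five triangles on an edge are full.

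A full triangle encloses a copy of $F^5_{3L-3}$, so by induction its range is at least $LD$. By confinement, its lowest vertex therefore has height less than $D$, and its highest vertex has height greater than $\Lambda-D$.

Take a full triangle on the root, with lowest vertex $c$ and middle vertex $v$. Then $D\le Y(v)\le\Lambda-D$, so $v$ is the middle vertex of every full triangle containing it. Choose three full triangles $vcb_i$ attached to $vc$, and for each $i$ a full triangle $vb_id_i$ attached to $vb_i$. Each $b_i$ is above $v$, and each $d_i$ is below $v$.

Keep only the edges $cb_i,\ vb_i,\ vd_i,\ d_ib_i$. The edges $vb_i$ leave $v$ upwards and the edges $vd_i$ leave it downwards. So $v$ can be pulled apart into $v^+$ and $v^-$ without crossings. This gives a planar subdivision of $K_{3,3}$ with parts $\{c,v^+,v^-\}$ and $\{b_1,b_2,b_3\}$, a contradiction. ∎

As in [7], we now use many parallel paths to trap a subgraph between the heights of two vertices.

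**Lemma 7.** Let $G$ be a network with $N$ edges whose poly-line grid drawings all have range at least an integer $D\ge1$. For every integer $L\ge1$ there is a network with at most $22\cdot1000^L\,LDN$ edges whose poly-line grid drawings all have range at least $LD$.

*Proof.* Put $R=LD$. To every edge of $F^5_{3L}$ attach $2R+3$ new branches, each having a copy of $G$ as one side and a single edge as the other. Since $F^5_{3L}$ has fewer than $2\cdot1000^L$ edges, the size bound holds.

Suppose some drawing has range less than $R$. Fix an edge $uv$ of $F^5_{3L}$. Let $P_1,\dots,P_{2R+3}$ be the paths through its new tips, in nesting order. The cycles $C_j=P_j\cup P_{2R+4-j}$, for $j\le R+1$, are nested.

If the top of $C_{j+1}$ is above both $u$ and $v$, then it is interior to $C_j$, so the top of $C_j$ is at least one row higher. As the range is less than $R$, the cycle $C_{R+1}$ does not go above both $u$ and $v$. Likewise it does not go below both.

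The branch of $P_{R+2}$ lies inside $C_{R+1}$. Apart from $u$ and $v$, it therefore lies strictly between their heights. It contains $G$, so $|Y(u)-Y(v)|\ge D$.

Redraw every edge $uv$ of $F^5_{3L}$ along its path $P_{R+2}$. The result is a $D$-confined drawing of range less than $LD$, contradicting Lemma 6. ∎

Start from a triangle, with $D_0=1$ and $n_0=3$. Put $\lambda_i=\ln D_i$ and
$$L_i=2+\Big\lfloor\frac{\lambda_i}{\ln(\lambda_i+2)}\Big\rfloor,\qquad D_{i+1}=L_iD_i,\qquad n_{i+1}=22\cdot1000^{L_i}D_{i+1}n_i.$$
Lemma 7 gives networks with at most $n_i$ edges, and hence at most $n_i$ vertices, that need height at least $D_i$. By symmetry they also need width at least $D_i$. Since $\ln L_i\sim\ln\lambda_i$ and $L_i=o(\lambda_i)$, Lemma 4 applies.

Given $n$, take the largest $i$ with $n_i\le n/2$. Add tips to one edge until there are $n$ vertices. Every drawing then has $\min(W,H)\ge\mathcal L(n)^{1-o(1)}$, and $\max(W,H)=\Omega(n)$ by (F). This completes the proof of Theorem 1. ∎

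## 5. Proof of Theorem 2

Fix a straight-line grid drawing of $F^{2048}_d$. For an edge $e=st$ that has branches, define:

- $\alpha(e)$, the largest area of a triangle formed by $e$ and one of its tips;
- $o(e)$, the largest distance from the height of one of its tips to the interval between $Y(s)$ and $Y(t)$;
- $g(e)=\max\{\operatorname{span}(e),\,2o(e)\}$.

On the grid, $\alpha(e)\ge\frac12$ and $g(e)\ge1$.

**Lemma 8.** If $e$ is the root of a copy of $F_j^{2048}$ with $j\ge2$, then the root $e'$ of a side of one of its branches satisfies
$$\alpha(e')\,g(e')^{50}\le\frac{\alpha(e)\,g(e)^{50}}{6\cdot2^{50}}.$$

*Proof.* Write $\alpha=\alpha(e)$ and $g=g(e)$. At least 1023 tips lie on one side of the line $st$. By planarity they form nested triangles $T_0\subset\dots\subset T_{1022}$, where $T_i=stx_i$. Each has vertical extent at most $3g/2$.

*Case 1: $\operatorname{area}T_{i-1}\ge\frac56\operatorname{area}T_{i+1}$ for some $i$.* One of $sx_i,tx_i$ has span at most $g/2$, whether or not $x_i$ is between $s$ and $t$ in height. Say it is $e'=sx_i$.

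Put $z=x_{i+1}$, and let the ray from $s$ through $x_{i-1}$ meet $tz$ at $r$. The points $x_{i-1},x_i,r,z$ lie in the copy of $T_{i+1}$ scaled by $1/6$ about $z$. So their heights differ by at most $g/4$, and the triangle $srz$ has area at most $\alpha/6$.

Let $u$ be $x_i$ or a tip of $e'$. Then $u$ lies inside $T_{i+1}$, and the segment $su$ avoids the interior of $T_{i-1}$. Hence $u$ lies in $srz$. Thus $\alpha(e')\le\alpha/6$ and $o(e')\le g/4$, so $g(e')\le g/2$.

*Case 2: there is no such $i$.* Since $(6/5)^{10}>6$, we have $\operatorname{area}T_2\le(5/6)^{510}\alpha\le6^{-51}\alpha$. Take $e'=sx_1$. All triangles formed by $e'$ and its tips lie in $T_2$, so $\alpha(e')\le6^{-51}\alpha$ and $g(e')\le3g$.

Both cases give the claim. ∎

At the root, $\alpha\le WH$ and $g\le2H$. Applying the lemma $d-1$ times gives $WH\cdot H^{50}=\Omega(2^{52d})$.

The graph has $\Theta(2^{12d})$ vertices. Choose the largest $d$ for which it has at most $n/2$ vertices, and add tips to one edge until there are $n$. By (F) we may assume, after exchanging the axes, that $W=\Omega(n)$. Then
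$$(WH)^{51}=WH\cdot H^{50}\cdot W^{50}=\Omega(n^{13/3+50}),$$
so $WH=\Omega(n^{163/153})$. ∎

## 6. Proof of Theorem 3

We reduce a network to a *plan* with a bounded number of pieces. The plan has two real-coordinate layouts. One is economical with width $w$, the other with height $h$, and both are economical with $wh^4$. We choose the layout that protects the scarcer resource, round it to the grid, and recurse. Recursion inside affinely distorted regions is also used in Chan's tree drawings [5].

Throughout, $a\gtrsim b$ means $a\ge cb$ for an **absolute** constant $c>0$.

### 6.1 Cells

For a cell, let $h$ be its vertical extent, $\sigma$ the span of its base, and $w$ its *width*, the length of its longest horizontal chord. This chord passes through a corner of median height, and the area is $wh/2$.

A cell is *upright* if $\sigma=h$. Otherwise its apex is above or below both ends of the base, and $h-\sigma$ is its *rise*.

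A *level map* is an invertible affine map $(X,Y)\mapsto(\alpha X+\gamma Y+X_0,\ \beta Y+Y_0)$. It multiplies widths and heights by its *factors* $|\alpha|$ and $|\beta|$. We use three elementary facts.

**(C1)** A subtriangle with a fraction $\nu$ of the area has $w'\ge\nu w$, $\ h'\ge\nu h$ and $w'h'^4\ge\nu^4wh^4$. Indeed, $w'h'=\nu wh$, $\ w'\le w$ and $h'\le h$.

**(C2)** A cell with $\sigma>0$ contains an upright cell with the same base and width. If necessary, cut along the longest horizontal chord. In an upright cell, the chord at a fraction $\theta$ of the height has length at least $\min(\theta,1-\theta)\,w$.

**(C3)** If both factors of a level map are at least $M$, then every point is within distance $1/M$ of the preimage of a grid point. First adjust $Y$, then $X$.

Let $\Delta_0$ be the cell with base $(0,0),(0,1)$ and apex $(1,\frac12)$. By (C2), every cell with $\sigma>0$ contains an image of $\Delta_0$, on the same base, under a level map with factors $w/2$ and $\sigma$.

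### 6.2 Plans and their two layouts

A *plan* on an edge $st$ has one of two forms.

- A *fork* consists of a *pocket* and a possibly empty set of branches. Each branch has a new tip $x$ and two sides, which are plans on $sx$ and $tx$.
- A *corridor* leads from $st$ to a new edge $s't'$ and is followed by a fork on $s't'$. One of $s',t'$ is declared *leading* and is a new vertex. The other is *trailing* and is either new or equal to its unprimed version.

Pockets and corridors are the *pieces*. Each has a positive integer weight, and the weight of a plan is the sum over its pieces. We require that the whole plan is a fork, and that a side beginning with a corridor is strictly heavier than the other side of its branch.

For each pocket on $st$, add a dummy vertex adjacent to $s$ and $t$. For each corridor, add the dummy edges $ss'$ and $tt'$, omitting a loop. A *layout* is a straight-line drawing of the resulting graph in a cell such that the triangle or quadrilateral of each piece bounds an inner face, its *room*.

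The *dimensions* of a pocket's room are its width and height. A corridor's room must be the image, under a level map, of a polygon satisfying
$$\begin{gathered}t=(0,0),\quad s=(0,1),\quad|Y(t')|<0.1,\quad|Y(s')-1|<0.1,\\X(\text{leading})=1,\qquad\tfrac13<X(\text{trailing})<\tfrac23\ \text{ if the trailing vertex is new.}\end{gathered}\tag{1}$$
Such a polygon is convex. The dimensions of this room are the factors of the map. Being a layout is an open condition on the non-root vertices, and the dimensions vary continuously.

**Lemma 9.** A plan of weight $k$ has two layouts in $\Delta_0$ with the following properties. In both, the room of a piece of weight $\nu k$ has dimensions $w,h\le1$ with $wh^4\gtrsim\nu^4$. In the first layout $w\gtrsim\nu$. In the second $h\gtrsim\nu^{3/4}$.

*Proof.* We recursively assign interior-disjoint cells to subplans. Let the current subplan have weight $j$ and cell $stp$, with base $st$.

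Before each step, move $p$ slightly towards the midpoint of $st$. This preserves uprightness and all strict inequalities below, and it makes all new vertices interior. A fork without branches then takes its cell as its room.

**Corridors.** Both constructions ensure $\sigma>h/3$ when a corridor is reached. Let the corridor have weight $\mu j$, and put $\eta=\mu/30$. Obtain the leading vertex by moving its unprimed version a fraction $\eta$ of the way to $p$. For a new trailing vertex use the fraction $\eta/2$.

The room has the form (1), with dimensions $\eta wh/\sigma\in[\mu w/30,\,w]$ and $\sigma>h/3$. So the required bounds for the room follow from the corresponding bounds for the cell. The remaining cell $s't'p$ is upright if $stp$ is. It contains a homothetic copy of $stp$ with ratio $1-\eta\ge(1-\mu)^{1/30}$, so it inherits the invariants below.

**First layout.** We maintain that the area of the cell exceeds $j/(4k)$. By (C1), this gives the required bounds.

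At a fork, take any branch. As in [3], choose an interior point $q$ so that the areas of $spq$, $tpq$ and $stq$ are proportional to the weights of the side at $s$, the side at $t$, and the rest of the fork. These three triangles are their cells.

The tip may be placed at either $p$ or $q$. Say the side at $s$ is at least as heavy as the other. One of $sp,sq$ has span at least half the height of $spq$, and we choose the tip accordingly. This ensures the condition for corridors.

**Second layout.** Stretch $\Delta_0$ by the factors $2k$ and $2k^{3/4}$. A piece of weight $j$ now needs $h\gtrsim j^{3/4}$ and $wh^4\gtrsim j^4$. We maintain one of two invariants:

- **(U)** the cell is upright, $h>j^{3/4}$, and $wh^4>j^4$;
- **(R)** the cell has rise $v>j^{3/4}$, and $wv^4>\frac54j^4$.

Initially (U) holds. The strictly heavier side of a branch will always receive (U), so corridors do too. A pocket left on its own may lose an absolute constant factor, since the recursion stops there. There are three cases for a fork with branches.

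*Case R.* Say $Y(t)\le Y(s)<Y(p)$. Take a lightest branch, with side weights $aj$ at $s$ and $bj$ at $t$, and put $\mu=a+b$. If $\mu\le\frac12$, put $\theta=\mu/8$. Otherwise this is the only branch, and we put $\theta=\frac45$.

Place the tip at $p$. The horizontal chord at distance $\theta v$ below $p$ has length $\theta w$. Choose $q$ on it so that $spq$ and $tpq$ have widths $\theta aw/\mu$ and $\theta bw/\mu$. With bases $sp$ and $tp$, these cells are upright and have height at least $v$. Their widths are at least $\frac45a^4w$ and $\frac45b^4w$. So both sides receive (U).

The rest of the fork receives $stq$, whose rise is $(1-\theta)v$. At the height of $s$, the original chord of length $w$ is covered by $stq$ and $tpq$. Hence $stq$ has width at least $(1-\theta)w$. If $\mu\le\frac12$, then $1-\theta\ge(1-\mu)^{1/8}$, and (R) persists. Otherwise only the pocket remains.

*Case U1: (U) holds and every side has weight at most $0.3j$.* Let $a_ij$ be the larger side weight of the $i$th branch. The horizontal chord from the midpoint of $st$ has length at least $w/2$. On it put $x_1$ at distance $w/16$ from the base, and $x_{i+1}$ at distance $16a_i^4w$ beyond $x_i$. These points fit because
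$$\tfrac1{16}+16\sum a_i^4\le\tfrac1{16}+16(0.3)^3<\tfrac12.$$
The $i$th branch receives the tip $x_i$ and the upright cells $sx_ix_{i+1}$ and $tx_ix_{i+1}$. They have height $h/2$ and width $16a_i^4w$. Since $0.3^{3/4}<\frac12$, they satisfy (U). The pocket receives $stx_1$.

*Case U2: (U) holds and a heaviest side has weight $aj$ with $a>0.3$.* Say this side is at $t$. Let $bj\le aj$ be the weight of the other side of its branch, and put $c=1-a-b$. Set
$$\xi=\tfrac12(b+c),\qquad\kappa=2c^3,\qquad x=s+\xi(p-s),\qquad q=t+\kappa(x-t).$$
Place the tip at $x$.

The side on $tx$ receives the upright cell $txp$. Its area fraction is $1-\xi=(1+a)/2\ge a^{3/4}$, so (U) holds by (C1). The rest of the fork receives the upright cell $stq$, of height $h$ and width $\kappa\xi w\ge c^4w$. Again (U) holds.

The side on $sx$ receives $sxq$. Its rise is at least $zh$ and its width is at least $\omega w$, where
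$$z=(1-\kappa)(1-\xi),\qquad\omega=(1-\kappa)\xi.$$
To obtain (R) it suffices to prove
$$z\ge b^{3/4},\qquad\omega z^4\ge\tfrac54b^4.\tag{2}$$
For fixed $c$, both $z$ and $\omega/b^4$ decrease with $b$. So we need only check the extreme value $b=\min\{(1-c)/2,\ 0.7-c\}$.

- If $c\le0.4$, then $b=(1-c)/2\ge0.3$, $\ \xi=(1+c)/4$ and $\kappa\le c/3$. Hence $\omega\ge\frac14$ and $z\ge(3-c)^2/12\ge\frac32b\ge b^{3/4}$. Also $\omega z^4\ge\frac{81}{64}b^4$.
- If $c\ge0.4$, then $b=0.7-c\in[0,0.3]$ and $\xi=0.35$. By concavity and a check at both endpoints, $1-\kappa\ge0.3+1.8b$. Hence $z\ge0.195+b\ge b^{3/4}$, because $b^{3/4}-b\le27/256$. The AM–GM inequality gives $(1-\kappa)^5\ge5^5\cdot0.3\,(0.45b)^4\ge38b^4$. So $\omega z^4=0.35\cdot0.65^4(1-\kappa)^5\ge2b^4$.

This proves (2) and the lemma. ∎

### 6.3 Filling rooms on the grid

The next lemma places the tips of a network even when its root has small span.

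**Lemma 10.** For every $\rho\in(0,1)$ there is $M$ with the following property. Take a network of size $\ell-1$ and a cell whose base has grid endpoints, with $\sigma\ge\rho h$, $\ w\ge M\ell$ and $h\ge M$. The tips of the root's branches can be placed at interior grid points, and their sides given interior-disjoint subcells, so that both cells of a branch of size $\mu\ell$ have width $\gtrsim\mu w$ and base span $\gtrsim\mu^{3/4}h$. The implied constants do not depend on $\rho$.

*Proof.* We first describe a *row placement*. In the upright cell from (C2), take a grid row in the middle third. Its chord has length at least $w/3$. Starting next to the base $st$, put the tips $x_1,x_2,\dots$ and one extra point on it, with gap $\lceil\mu_iw/6\rceil$ after $x_i$. They fit when $M$ is large. The cells $sx_ix_{i+1}$ and $tx_ix_{i+1}$ have width at least $\mu_iw/6$ and base span at least $\sigma/3$. This settles the case $\sigma\ge h/2$.

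Now let $\sigma<h/2$. Call a branch *major* if $\mu>\rho^{4/3}$. Parametrize the segment from the midpoint of the base to the apex by $[0,1]$. Put an auxiliary point $x_0$ at $3/4$, followed by the major tips $x_1,x_2,\dots$, with gap $\mu_i/8$ before $x_i$. The cells $sx_ix_{i-1}$ and $tx_ix_{i-1}$ have area fraction $\mu_i/16$. Their bases $sx_i$ and $tx_i$ have span at least $\frac34h-\frac78\sigma\ge\frac5{16}h$.

The given triangle is the image of a triangle $(0,0),(0,1),(1,\gamma)$, with $0\le\gamma\le1$, under a level map with factors $w,h$. By (C3), each $x_i$ can be moved to a grid point by changing its barycentric coordinates by $O(1/M)$. All gaps are at least $\rho^{4/3}/8$. So for large $M$ the triangles $stx_i$ stay nested and the estimates lose at most a factor 2. Fact (C1) gives the widths.

For the other branches use the row placement in $stx_0$, which has width $\gtrsim w$. Their base spans are at least $\rho h/3\ge\mu^{3/4}h/3$. ∎

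Corridors will be filled with strips. Consider a strip with $q\ge1$ triangles and $e_0=st$. The *pivot* of its $i$th triangle is the common end of $e_{i-1}$ and $e_i$. Group consecutive triangles with the same pivot into maximal *fans*, with pivots $v_1,\dots,v_{r-1}$. Write $e_0=v_0v_1$ and $e_q=v_{r-1}v_r$. The fan at $v_i$ runs from $v_{i-1}$ to $v_{i+1}$.

The *associated corridor* leads from $e_0$ to $e_q$, with $v_r$ leading and $v_{r-1}$ trailing. Of these two vertices, $s'$ is the one whose index has the same parity as that of $s$.

**Lemma 11.** There is an absolute $M$ with the following property. Let each edge $e\ne e_q$ of a strip have a load $\ell(e)\ge1$, with total at most $\ell$. Let a room for the associated corridor have grid corners and dimensions $w\ge M\ell$, $\ h\ge M$. Suppose the heights of its corners differ pairwise by at least $\rho h$, where $\rho\le1/20$.

Then the strip has a grid drawing in the closed room, with $e_0,e_q$ in their prescribed positions, in which every edge has span at least $\rho h$. Moreover, the edges $e\ne e_q$ are the bases of empty, interior-disjoint cells in the room, of width $\gtrsim w\,\ell(e)/\ell$ and height $\gtrsim h$.

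*Proof.* Use the coordinates (1). Give the $i$th triangle the load $\ell(e_{i-1})+\ell(f_i)$, and let $\ell_i$ be the total load of the fan at $v_i$.

Place $v_2,\dots,v_{r-2}$ so that $X(v_{i+1})-X(v_i)\ge\ell_i/(3\ell)$ for $1\le i<r$. This is possible by (1). Those with the parity of $t$ get heights alternately $0.2$ and $0.3$. The others get heights alternately $0.8$ and $0.7$. All are interior to the room.

Consider the triangles $T_i=v_{i-1}v_iv_{i+1}$. Those of one parity lie above the zigzag $v_1\dots v_r$, over interior-disjoint $X$-intervals. Those of the other parity lie below it, again over interior-disjoint intervals. So the $T_i$ are interior-disjoint, and $T_i$ has area $\gtrsim\ell_i/\ell$.

Divide the side $v_{i-1}v_{i+1}$ in proportion to the loads of the triangles of the fan at $v_i$. Join the division points to $v_i$. Put the inner vertices of the fan on these segments, at heights alternately $0.4$ and $0.6$.

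Each such vertex is at least $1/12$ of the way along its segment from $v_i$. Hence every triangle of the strip has area $\gtrsim$ its load divided by $\ell$. Every rung has span at least $0.1$, and so does every other edge unless it joins two corners of the room.

To obtain a grid drawing, replace the six heights by those of the nearest grid rows. Round each vertex horizontally when it is placed, by at most $1/(M\ell)$. The horizontal gaps between successive $v_i$, and between successive fan segments at the heights used, are $\gtrsim1/\ell$. So for large $M$ the orders and area estimates persist, and the bound $0.1$ on spans becomes at worst $0.09$.

Finally, split the $i$th triangle at its centroid and give $e_{i-1}$ and $f_i$ their thirds. Fact (C1) gives the stated dimensions. ∎

### 6.4 The induction

Fix $\varepsilon>0$ and a large integer $K$, to be chosen below. There are finitely many plans of weight at most $16K$. For each, fix the two layouts of Lemma 9, perturbed so that all vertices have distinct heights.

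By finiteness there is $\rho=\rho(K)\in(0,1/20)$ such that moving every non-root vertex by at most $\rho$ has the following effects: the drawing remains a layout, room dimensions change by at most a factor 2, and all height differences remain at least $\rho$.

Define
$$\Phi(w,h)=\min\{w,\ h^{4/3},\ w^{1/4}h/K^3\}.$$
This function is monotone, and $\Phi(\mu w,\mu^{3/4}h)=\mu\,\Phi(w,h)$. Consequently,
$$w'\gtrsim\mu w\ \text{ and }\ h'\gtrsim\mu^{3/4}h\quad\Longrightarrow\quad\Phi(w',h')\gtrsim\mu\,\Phi(w,h).\tag{3}$$

**Proposition 12.** For suitable $K$ and $A$ depending only on $\varepsilon$, every network of size $n$ has a straight-line grid drawing in every cell whose base has grid endpoints and which satisfies $\Phi(w,\sigma)\ge An^{1+\varepsilon}$.

*Proof.* We use induction on $n$, the case $n=0$ being trivial.

*Step 1: the plan.* Call a branch, at any depth, *big* if its size exceeds $n/K$, and *small* otherwise. The *core edges* are the root and the roots of the sides of big branches. The load $\ell(e)$ of a core edge is one plus the total size of its small branches. These loads sum to at most $2n+1\le3n$.

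The big branches form a forest under containment. It has fewer than $K$ leaves, and hence fewer than $K$ nodes with two or more children. The nodes with exactly one child form fewer than $2K$ maximal chains.

Consider such a chain $\beta_0\supset\dots\supset\beta_q$ with $q\ge1$. Let $e_i$ be the root of the side of $\beta_i$ that contains its big child, and let $f_i$ be the root of the other side. Then $e_0,\dots,e_q,f_1,\dots,f_q$ form a strip. Replace it by its associated corridor, with load
$$\sum_{i=0}^{q-1}\ell(e_i)+\sum_{i=0}^{q}\ell(f_i).$$
The corridor *serves* the edges of the strip other than $e_q$. Every core edge $e$ not served by a corridor gets a pocket of load $\ell(e)$.

Give a piece of load $\ell$ the weight $\lceil K\ell/n\rceil$. Since $\ell(f_0)$ was also counted in the corridor, the side on $e_0$ is strictly heavier than the side on $f_0$. So we have a plan.

Fewer than $4K$ branches remain, so there are at most $10K$ pieces. Their total load is at most $6n$, so the plan has weight $k\le16K$. A piece of load $\ell$ and weight $\nu k$ therefore satisfies
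$$\nu\ge\frac1{16K},\qquad\nu\ge\frac{\ell}{16n}.\tag{4}$$

*Step 2: the layout.* Use the first layout if $w\le\sigma^{4/3}$, and the second otherwise. Map it into the given cell with factors $w/2$ and $\sigma$. If $A$ is large in terms of $\rho$, fact (C3) lets us move its vertices to grid points.

Put $g=w^{1/4}\sigma$. This number lies between $w$ and $\sigma^{4/3}$. Let $w',h'$ be the dimensions of the room of a piece of weight $\nu k$. In either layout, Lemma 9 gives
$$w'^{1/4}h'\gtrsim\nu g,\qquad w'\gtrsim\nu^4w,\qquad h'\gtrsim\nu\sigma.$$
In addition:

- in the first layout, $w'\gtrsim\nu w$ and $h'^{4/3}\gtrsim\nu^{4/3}\sigma^{4/3}\ge\nu^4g$;
- in the second layout, $h'^{4/3}\gtrsim\nu\sigma^{4/3}$ and $w'\gtrsim\nu^4w\ge\nu^4g$.

By (4), $\nu^4g\gtrsim\nu g/K^3\ge\nu\,\Phi(w,\sigma)$. So in both cases
$$\Phi(w',h')\gtrsim\nu\,\Phi(w,\sigma)\gtrsim An^\varepsilon\ell.\tag{5}$$

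*Step 3: filling the rooms.* Discard the dummy vertices and edges, and apply Lemma 11 to each corridor. By (3) and (5), every core edge $e$ is now the base of its own empty cell, with
$$\Phi(\text{width},\text{height})\gtrsim An^\varepsilon\ell(e).$$
The span of $e$ is at least $\rho/2$ times the height of this cell.

In each such cell, apply Lemma 10, with $\rho/2$, to the small branches of $e$. The size hypotheses of both lemmas hold when $A$ is large, since width $\ge\Phi$ and height $\ge\Phi^{3/4}$. By (3), each side of a small branch of size $m\le n/K$ receives a cell with
$$\Phi(\text{width},\text{base span})\ge cAn^\varepsilon m\ge cK^\varepsilon Am^{1+\varepsilon},$$
where $c>0$ is absolute.

Choose $K$ so that $cK^\varepsilon\ge1$. This determines $\rho$, and we then choose $A$. Every such side has size less than $m$, so it can be drawn in its cell by induction. The cells are interior-disjoint and empty, so the complete drawing is planar. ∎

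To finish, put $w=\lceil K^3An^{1+\varepsilon}\rceil$. Apply Proposition 12 to the cell with base $(0,0),(0,\lceil w^{3/4}\rceil)$ and apex $(w,0)$. The drawing has area $O(n^{7(1+\varepsilon)/4})$. Since $\varepsilon$ was arbitrary, Theorem 3 follows. ∎
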